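# The Round Complexity of Structured Mean Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Canonne, Sun and Tyagi showed that interaction helps in estimating sparse and block-sparse means under communication, privacy and measurement constraints. They compared one round with unlimited interaction. We determine the sample complexity for every number $r$ of rounds, up to absolute constants.

For $s$-sparse means in dimension $d$, the one-round factor $\log(d/s)$ becomes the $r$-fold iterated logarithm of $d/s$. For block-sparse means we obtain a similar hierarchy and close the logarithmic gaps in the interactive rate. The lower bounds allow users to speak repeatedly. They also show that sample-optimal locally private selection among $N$ hypotheses needs $\log^*N-O(1)$ rounds.

## 1. Introduction

### 1.1 Setting

Let $P_\mu$ be the product distribution on $\{\pm1\}^d$ with mean $\mu$. Each user $t\in[n]$ holds an independent sample $X_t\sim P_\mu$.

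In each round of an *$r$-round protocol*, the users write simultaneously on a blackboard. Messages come from countable alphabets and may be empty. A message is a function of the user's sample, her private coins, the public coins $U$, and the earlier rounds. Let $H_j$ be the blackboard after round $j$. The estimate $\hat\mu$ is a function of $(U,H_r)$. We consider two constraints.

- **$\ell$-bit communication.** Each user writes at most $\ell$ bits in total. The length of each message is determined by $U$ and the earlier rounds.
- **$\rho$-local differential privacy (LDP).** For each value of $U$, changing one sample changes the probability of any value of $H_r$ by a factor at most $e^\rho$.

Let $\mathcal S(d,k,b)$ be the set of $\mu\in[-1,1]^d$ supported on at most $k$ intervals, each of length at most $b$. Put $s=kb$ and assume $s\le d$. The case $b=1$ is $s$-sparsity, and the case $k=1$ is $s$-block sparsity.

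All vector norms are Euclidean. A protocol is *$\varepsilon$-accurate* if $\Pr(\|\hat\mu-\mu\|>\varepsilon)\le 1/10$ for every $\mu\in\mathcal S(d,k,b)$. Let $n_r$ be the least number of users in an $\varepsilon$-accurate $r$-round protocol.

Write $\lg x=\max(1,\ln x)$. Let $\lg^{(i)}$ be its $i$-th iterate, with $\lg^{(0)}x=x$, and let $\log^*x=\min\{i:\lg^{(i)}x=1\}$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide only absolute constants. In particular, the constants do not depend on $r$.

### 1.2 Previous results

The best previous bounds that I know of are those proved or collected in [1]. They are stated for small $\varepsilon$ and $\ell\le d$.

**Sparse means.** One round requires $\Theta\big(\frac{sd}{\ell\varepsilon^2}\log\frac{ed}{s}\big)$ users when $s\ge4\log d$ or $s=1$ [1]. The earlier lower bound of [11] needs $\varepsilon\ll\sqrt{\ell/d}$. With unlimited interaction the rate is $\Theta\big(\frac{sd}{\ell\varepsilon^2}+\frac{s}{\varepsilon^2}\log\frac{ed}{s}\big)$ [2, 6].

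**Block-sparse means.** One round requires $\Theta\big(\frac{sd+d\log d}{\ell\varepsilon^2}\big)$ users. For interactive protocols, [1] proves the bounds
$$
\Omega\Big(\frac{s^2+d}{\ell\varepsilon^2}+\frac{s}{\varepsilon^2}\Big)
\quad\text{and}\quad
O\Big(\frac{s^2+d\log\frac ds\log\frac s\varepsilon}{\ell\varepsilon^2}+\frac{s\log\frac ds\log\frac s\varepsilon}{\varepsilon^2}\Big).
$$

**Privacy.** The same bounds are given in [1] for $\rho$-LDP with $\rho\le1$, with $\rho^2$ in place of $\ell$.

To my knowledge, no previous lower bound for these problems separates two rounds from unlimited interaction. Iterated-logarithm tradeoffs are known for finding the most biased coins [3]. There each observation is a toss of one chosen coin, so those lower bounds do not cover messages that depend on all $d$ coordinates.

### 1.3 New results

Put
$$
h=b+\ln\frac ds,\qquad \lambda_r=\lg^{(r-1)}h,\qquad
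R_r=\frac{kd\,\lambda_r+s^2}{\ell\varepsilon^2}+\frac{kh}{\varepsilon^2}.
$$

**Theorem 1.** For all positive integers $d,k,b,\ell,r$ with $kb\le d$, and all $0<\varepsilon\le\sqrt k/8$,
$$
n_r\asymp R_r .
$$
The same holds under $\rho$-LDP for every $\rho>0$, with $\min(\rho,\rho^2)$ in place of $\ell$. The upper bound is attained by a protocol in which each user speaks once.

In the larger range $\varepsilon\le\sqrt s/8$, we have $R_r\lesssim n_r\lesssim R_r+\min(r,\log^*h)$.

For the two problems of [1], the theorem gives
$$
\text{$s$-sparse:}\qquad n_r\asymp\frac{sd}{\ell\varepsilon^2}\,\lg^{(r)}\frac{ed}{s}+\frac{s}{\varepsilon^2}\ln\frac{ed}{s},
$$
$$
\text{$s$-block-sparse:}\qquad n_r\asymp\frac{d\,\lg^{(r-1)}(s+\ln d)+s^2}{\ell\varepsilon^2}+\frac{s+\ln d}{\varepsilon^2}.
$$

This improves on the previous results in three ways.

1. **The tradeoff is determined for every $r$.** For sparse means with $\ell\le d/\ln(ed/s)$, reaching the interactive rate takes $\log^*(d/s)\pm O(1)$ rounds. For a block of length $\sqrt d$ and $\ell\le\sqrt d$, the quantity $\ell\varepsilon^2n_r$ has order $d^{3/2},\ d\log d,\ d\log\log d,\dots$ for $r=1,2,3,\dots$, and eventually has order $d$.
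2. **The interactive block-sparse rate is determined.** It is $\frac{d+s^2}{\ell\varepsilon^2}+\frac{s+\ln d}{\varepsilon^2}$.
3. **The parameter restrictions are removed.** The sparse bound holds for every $s$, every privacy level, and every $\varepsilon\le\sqrt s/8$. The problem is trivial for $\varepsilon\ge\sqrt s$.

In *$r$-round sensing*, an algorithm chooses in each round a batch of vectors $a_t$ with $\|a_t\|\le1$, using its coins and the earlier rounds. It observes $Y_t=\langle a_t,\mu\rangle+z_t$, where the $z_t$ are independent standard Gaussians. For sparse vectors, the number of measurements needed was known to be of order $sd\log(ed/s)/\varepsilon^2$ in one round and $sd/\varepsilon^2$ with unlimited rounds; see [1, 4] and their references.

**Theorem 2.** For $0<\varepsilon\le\sqrt s/8$, the least total number of measurements in an $\varepsilon$-accurate $r$-round sensing algorithm for $\mathcal S(d,k,b)$ is $\asymp(kd\lambda_r+s^2)/\varepsilon^2$.

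In *hypothesis selection*, we are given $N$ distributions and samples from an unknown one. With probability $9/10$ we must choose a hypothesis within total variation distance $C\cdot\mathrm{OPT}+\alpha$ of the unknown distribution, where $\mathrm{OPT}$ is the distance of the best hypothesis.

For $\rho\le1$, the known LDP lower bounds are $\Omega(N\log N/(\alpha^2\rho^2))$ for one round and $\Omega(N/(\alpha^2\rho^2))$ in general [8, 10]. Pour, Ashtiani and Asoodeh [13] attain the latter in $O(\log\log N)$ rounds and ask whether fewer suffice. We show that a constant number of rounds does not.

**Corollary 3.** For every even $N$ and $\alpha\le1/8$, there are $N$ hypotheses for which $r$-round $\rho$-LDP selection requires
$$
n\gtrsim\frac{N\lg^{(r)}N}{\alpha^2\min(\rho,\rho^2)},
$$
whatever the approximation factor $C$.

### 1.4 Method and credit

The lower bound embeds one test block in the estimation problem. This is the direct-sum method of [6, 9], applied to privacy in [8]. The main new ingredient is Lemma 4: when the information cost under the null hypothesis is bounded, the likelihood ratio gains at most one exponential per round. Entropy contraction on the hypercube replaces the hypergraph decomposition used in [1].

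The upper bound discards blocks in stages, in the spirit of [3, 12], and detects blocks by random projection, as in [1]. To remove the logarithmic losses, we quantize the *sine* of a projection and prove a small-ball estimate for its mean. Periodic quantizers appear in a different setting in [5].

## 2. Tools

Besides textbook inequalities, we use four known facts.

**(F1) Entropy contraction.** Let $f\ge0$ have mean $1$ under the uniform measure on $\{\pm1\}^b$. Put $\operatorname{Ent}f=\mathbb E f\ln f$ and
$$
T_\gamma f(z)=\mathbb E_v\Big[f(v)\prod_i(1+\gamma z_iv_i)\Big],\qquad 0\le\gamma\le1 .
$$
Then $\operatorname{Ent}(T_\gamma f)\le\gamma^2\operatorname{Ent}f$. This follows by differentiating Bonami's inequality $\|T_\gamma f\|_{L^{1+x}}\le\|f\|_{L^{1+\gamma^2x}}$ at $x=0$ [7].

**(F2) Densities of sums** (Rogozin and Ball; see [14, Theorem 1.2]). If $W_i$ are independent with densities bounded by $D$, and $\theta\ne0$, then $\sum_i\theta_iW_i$ has density bounded by $\sqrt2D/\|\theta\|$.

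**(F3) Wintner's theorem** [15]. Call a density *symmetric unimodal* if it is even and nonincreasing on $[0,\infty)$. Convolution preserves this property.

**(F4)** If $S$ is a sum of $N$ independent fair signs, or of $N$ independent standard Gaussians, then $\mathbb E e^{S^2/(4N)}\le\sqrt2$.

We also use the *rectangle property*. Given $U$, fixing the blackboard imposes a separate constraint on each user's sample and private coins. These pairs therefore remain independent across users given $(U,H_j)$. Moreover, the conditional law of user $t$'s pair depends on round $j$ only through her own message.

For $X=(X_1,\dots,X_n)$, define the information cost, in nats, by
$$
\mathrm{IC}=\sup_{\mu\in\mathcal S(d,k,b)}I_\mu(X;H_r\mid U).
$$
Then
$$
\mathrm{IC}\le n\ell\quad\text{($\ell$ bits)},\qquad
\mathrm{IC}\le3n\min(\rho,\rho^2)\quad\text{($\rho$-LDP)}. \tag{1}
$$
The first bound holds because $H_r$ takes at most $2^{n\ell}$ values given $U$. For the second, the posterior of $X$ is a product, and the density $f$ of each factor relative to its prior lies in $[e^{-\rho},e^\rho]$. Hence $\mathbb E f\ln f\le\min\{\rho,(e^\rho-1)^2\}\le3\min(\rho,\rho^2)$.

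## 3. One exponential per round

Let $\psi(x)=x\ln x-x+1$. This function is nonnegative and convex, and it decreases on $(0,1]$.

Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_r$ be a filtration under a probability measure $\mathbb Q$. For each $t\in[n]$, let $(g_{t,j})_{j=0}^r$ be a positive martingale with $g_{t,0}=1$. Assume that $g_{1,j},\dots,g_{n,j}$ are conditionally independent given $\mathcal F_{j-1}$.

Then $\Lambda_j=\prod_tg_{t,j}$ is a martingale. Define $\mathbb P$ on $\mathcal F_r$ by $d\mathbb P=\Lambda_r\,d\mathbb Q$. Assume that each $\ln g_{t,j}$ is $\mathbb P$-integrable and that
$$
K:=\sum_t\mathbb E_{\mathbb Q}\,\psi(g_{t,r})<\infty .
$$

**Lemma 4.** Put $u_1=150(K+1)$ and $u_{j+1}=e^{u_j}$. Every event $\mathcal E\in\mathcal F_r$ satisfies
$$
\mathbb P(\mathcal E)\le\mathbb Q(\mathcal E)+6\sqrt K+82K, \tag{2}
$$
$$
\mathbb P(\mathcal E)\le\tfrac16+e^{u_r/2}\,\mathbb Q(\mathcal E). \tag{3}
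$$

*Proof.* We track the likelihood ratio together with its leave-one-out versions:
$$
M_j=\max\Big\{\Lambda_j,\ \max_t\frac{\Lambda_j}{g_{t,j}}\Big\},\qquad M_0=1 .
$$
For $L\ge1$, let $\tau=\tau(L)$ be the first $j$ with $M_j>L$, or $r$ if there is none. For $1\le j\le r$, the event $\{\tau\ge j\}$ lies in $\mathcal F_{j-1}$, and on it $M_{j-1}\le L$.

Let $F\ge0$ be measurable with respect to $\mathcal F_{j-1}$ and $g_{t,j}$. Integrating out the other factors of $\Lambda_j$ gives
$$
\mathbb E_{\mathbb P}[F\,1_{\tau\ge j}]
=\mathbb E_{\mathbb Q}\Big[F\,1_{\tau\ge j}\,\frac{\Lambda_{j-1}}{g_{t,j-1}}\,g_{t,j}\Big]
\le L\,\mathbb E_{\mathbb Q}[F g_{t,j}]. \tag{4}
$$

*Step 1: the stopped likelihood ratio.* Define
$$
D_{t,j}=\mathbb E_{\mathbb P}\Big[\ln\frac{g_{t,j}}{g_{t,j-1}}\,\Big|\,\mathcal F_{j-1}\Big]
=\mathbb E_{\mathbb Q}\Big[\frac{g_{t,j}}{g_{t,j-1}}\ln\frac{g_{t,j}}{g_{t,j-1}}\,\Big|\,\mathcal F_{j-1}\Big]\ge0 .
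$$
By the martingale property,
$$
\mathbb E_{\mathbb Q}[g_{t,j}D_{t,j}]=\mathbb E_{\mathbb Q}[g_{t,j-1}D_{t,j}]
=\mathbb E_{\mathbb Q}\psi(g_{t,j})-\mathbb E_{\mathbb Q}\psi(g_{t,j-1}).
$$
Apply (4) with $F=D_{t,j}$ and sum. The right side telescopes, so
$$
\mathbb E_{\mathbb P}\ln\Lambda_\tau=\sum_{t,j}\mathbb E_{\mathbb P}[D_{t,j}1_{\tau\ge j}]\le LK. \tag{5}
$$
Since $\mathbb E_{\mathbb P}[1/\Lambda_\tau]=1$, the nonnegative variable $\ln\Lambda_\tau-1+1/\Lambda_\tau$ has mean at most $LK$. For $x\ge2$, Markov's inequality gives
$$
\mathbb P(\Lambda_\tau>e^x)\le\frac{LK}{x-1}\le\frac{2LK}{x}. \tag{6}
$$

*Step 2: no factor becomes very small.* Fix $x\ge2$. Let $\zeta_t$ be the first $j$ with $g_{t,j}<e^{-x}$, or $\infty$ if there is none. Apply (4) with $F=1_{\zeta_t=j}$ and sum over $j$. Then apply Doob's inequality to the $\mathbb Q$-submartingale $\psi(g_{t,j})$:
$$
\mathbb P(\zeta_t\le\tau)\le Le^{-x}\,\mathbb Q(\zeta_t\le r)
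\le\frac{L\,\mathbb E_{\mathbb Q}\psi(g_{t,r})}{e^x\psi(e^{-x})}.
$$
The denominator is $e^x-1-x\ge x$. Summing over $t$ gives $\mathbb P(\min_tg_{t,\tau}<e^{-x})\le LK/x$.

Outside this event and the event in (6), we have $M_\tau\le e^{2x}$. Therefore
$$
\mathbb P\big(M_{\tau(L)}>e^y\big)\le\frac{6LK}{y}\qquad(L\ge1,\ y\ge4). \tag{7}
$$

*Step 3: proof of (2).* Take $L=e^4$ and $y=4$. By (7), $\mathbb P(\tau<r)\le\frac32e^4K\le82K$. By (5) and Pinsker's inequality, $\mathbb P$ and $\mathbb Q$ differ by at most $\sqrt{e^4K/2}\le6\sqrt K$ on any event in $\mathcal F_\tau$. Apply this to $\mathcal E\cap\{\tau=r\}$.

*Step 4: proof of (3).* Put $L_0=1$ and $L_j=e^{u_j/2}$ for $j\ge1$. Let $\mathcal B_j$ be the event $M_{\tau(L_{j-1})}>L_j$. By (7),
$$
\mathbb P(\mathcal B_1)\le\frac{12K}{u_1},\qquad
\mathbb P(\mathcal B_j)\le\frac{12K}{\sqrt{u_j}}\quad(j\ge2).
$$
For $j\ge2$ we have $\sqrt{u_j}=e^{u_{j-1}/2}\ge2u_{j-1}\ge2^{j-1}u_1$. The probabilities therefore sum to at most $24K/u_1<1/6$.

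Suppose that no $\mathcal B_j$ occurs. We claim that $M_j\le L_j$ for all $j$. At a first violation $j$, all earlier values would be at most $L_{j-1}$. Then $\tau(L_{j-1})=j$, and $\mathcal B_j$ would occur.

Hence $\mathbb P(\Lambda_r>L_r)\le1/6$. Since $\mathbb P(\mathcal E\cap\{\Lambda_r\le L_r\})\le L_r\mathbb Q(\mathcal E)$, inequality (3) follows. ∎

## 4. The lower bound in Theorem 1

**Proposition 5.** If $\varepsilon\le\sqrt s/8$, every $\varepsilon$-accurate $r$-round protocol has $\mathrm{IC}\gtrsim kd\lambda_r/\varepsilon^2$.

*Proof.* Fix $G=\lfloor d/b\rfloor\ge k$ disjoint intervals of length $b$, called blocks. Put
$$
k'=\lceil k/2\rceil,\qquad\gamma^2=\frac{16\varepsilon^2}{k'b}\le\frac12 .
$$
Replace $\hat\mu$ by its projection onto the centered ball of radius $\gamma\sqrt{k'b}$. This does not increase its distance to any point of the ball.

*Two experiments.* Choose $k'-1$ blocks uniformly at random. Let $\mu^0$ have independent uniform entries $\pm\gamma$ on these blocks and zeros elsewhere. Choose $J$ uniformly among the remaining $G-k'+1\ge G/2$ blocks, and choose $Z$ uniformly in $\{\pm1\}^b$. Obtain $\mu^1$ from $\mu^0$ by putting $\gamma Z$ on block $J$.

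Under $\mathbb Q$ the samples come from $P_{\mu^0}$. Under $\mathbb P$ they come from $P_{\mu^1}$. Let $\mathcal F_j$ be generated by $(U,\mu^0,J,Z,H_j)$.

*Applying Lemma 4.* Let $V_t$ be the restriction of $X_t$ to block $J$, and set
$$
g_{t,j}=\mathbb E_{\mathbb Q}\Big[\prod_{i=1}^b(1+\gamma Z_iV_{t,i})\,\Big|\,\mathcal F_j\Big].
$$
These martingales start at $1$ and lie in $[(1-\gamma)^b,(1+\gamma)^b]$. By the rectangle property, $\prod_tg_{t,j}$ is the density of $\mathbb P$ relative to $\mathbb Q$ on $\mathcal F_j$. Also, $g_{t,j}$ is determined by $\mathcal F_{j-1}$ and user $t$'s message in round $j$, and these messages are independent given $\mathcal F_{j-1}$. So Lemma 4 applies.

Let $f_t$ be the density of $V_t$ given $\mathcal F_r$ under $\mathbb Q$, relative to the uniform measure. Under $\mathbb Q$, the vector $Z$ is uniform and independent of $f_t$. Since $g_{t,r}=T_\gamma f_t(Z)$, fact (F1) and the rectangle property give
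$$
K\le\gamma^2\sum_t\mathbb E_{\mathbb Q}\operatorname{Ent}f_t
=\gamma^2I_{\mathbb Q}(V_1,\dots,V_n;H_r\mid U,\mu^0,J).
$$
Let $X^{(i)}$ consist of all users' data in block $i$. Given $\mu^0$, these arrays are independent, so
$$
\sum_iI_{\mu^0}(X^{(i)};H_r\mid U)\le I_{\mu^0}(X;H_r\mid U)\le\mathrm{IC}.
$$
Under $\mathbb Q$, the index $J$ is independent of $(U,X,H_r)$ given $\mu^0$. Averaging over $J$ yields
$$
K\le2\gamma^2\,\mathrm{IC}/G. \tag{8}
$$

*A distinguishing event.* Let $\hat\mu_J$ be the restriction of $\hat\mu$ to block $J$, and let
$$
\mathcal E=\{\|\hat\mu_J-\gamma Z\|^2\le\gamma^2b/4\}.
$$
If $\|\hat\mu-\mu^1\|^2\le\varepsilon^2=\gamma^2k'b/16$, then at most $k'/4$ blocks have squared error above $\gamma^2b/4$. Under $\mathbb P$, given $\mu^1$, the index $J$ is uniform among the $k'$ nonzero blocks and independent of $\hat\mu$. Thus
$$
\mathbb P(\mathcal E)\ge\tfrac9{10}\cdot\tfrac34>\tfrac23 .
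$$

Now consider $\mathbb Q$. The event $\mathcal E$ forces two things.

- First, $\|\hat\mu_J\|\ge\gamma\sqrt b/2$. At most $4k'$ blocks of $\hat\mu$ are this large, so this has probability at most $8k/G\le16s/d$.
- Second, $Z$ differs from the sign vector of $\hat\mu_J$ in at most $b/4$ places, where zero has sign $+1$. Given $(\hat\mu,J)$, this has probability at most $\min(1/2,e^{-b/8})$, by symmetry and Hoeffding's inequality.

Hence $\mathbb Q(\mathcal E)\le\min(1/2,\,16e^{-h/8})$.

*Conclusion.* Inequality (2) gives $6\sqrt K+82K\ge1/6$, so $K\ge10^{-4}$. Inequality (3) gives $e^{u_r/2}\ge e^{h/8}/32$, so $h\le5u_r$.

Since $5e^x\le e^{5x}$ for $x\ge1$, the number $5u_r$ is at most the $(r-1)$-fold exponential of $5u_1$. Therefore
$$
\lambda_r\le5u_1=750(K+1)\lesssim K .
$$
By (8), $\mathrm{IC}\gtrsim\lambda_rG/\gamma^2\gtrsim kd\lambda_r/\varepsilon^2$. ∎

All three terms of $R_r$ follow from Proposition 5. We write the argument for communication; by (1), the argument for privacy is identical.

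1. Directly, $n\ell\gtrsim kd\lambda_r/\varepsilon^2$.
2. The class contains every vector of $[-1,1]^d$ supported on the first $s$ coordinates. So the protocol also solves $\mathcal S(s,s,1)$, with users generating the other coordinates privately. Hence $n\ell\gtrsim s^2/\varepsilon^2$.
3. The protocol can be simulated in one round if every user reveals her whole sample, at information cost at most $nd$. Proposition 5 with $r=1$ gives $nd\gtrsim kdh/\varepsilon^2$.

Thus $n_r\gtrsim R_r$ for all $\varepsilon\le\sqrt s/8$.

## 5. The upper bound in Theorem 1

Each user speaks once and sends at most $\ell$ signs. Each sign is first multiplied by an independent private sign of mean $\beta$.

For communication, take $\beta=1$. For privacy, take
$$
\ell=\max(1,\lfloor\rho\rfloor),\qquad\beta=\tanh\big(\min(\rho,1)/2\big).
$$
This is randomized response, and it makes the protocol $\rho$-LDP.

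### 5.1 A one-bit projection

**Lemma 6.** Let $\theta\in[-1,1]^v$, and let $\xi$ be uniform in $[-v^{-1/2},v^{-1/2}]^v$. Put
$$
\nu=\mathbb E_{X\sim P_\theta}\sin\langle\xi,X\rangle,\qquad\sigma=\|\theta\|/\sqrt v .
$$
If $\theta=0$, then $\nu=0$. Otherwise $\Pr_\xi(|\nu|\le x)\le20x/\sigma$ for all $x>0$.

*Proof.* By independence,
$$
\nu=\operatorname{Im}\prod_{a=1}^v(\cos\xi_a+\mathrm i\,\theta_a\sin\xi_a).
$$
This vanishes when $\theta=0$. In general, the product has modulus at least $\prod_a\cos\xi_a\ge1-\|\xi\|^2/2\ge1/2$. Its argument is
$$
\Phi=\sum_a\phi_a,\qquad\phi_a=\arctan(\theta_a\tan\xi_a).
$$
Therefore $|\nu|\ge\frac12|\sin\Phi|\ge\operatorname{dist}(\Phi,\pi\mathbb Z)/\pi$.

For $\theta_a\ne0$, the quantity
$$
\Big|\frac{d\phi_a}{d\xi_a}\Big|=\frac{|\theta_a|}{1-(1-\theta_a^2)\sin^2\xi_a}
$$
is at least $|\theta_a|$ and is nondecreasing in $|\xi_a|$. So $\phi_a/\theta_a$ has a symmetric unimodal density bounded by $\sqrt v/2$. By (F2) and (F3), $\Phi$ has a symmetric unimodal density $f\le1/\sigma$.

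Unimodality and $\sigma\le1$ give, for every $y$,
$$
\sum_{m\in\mathbb Z}f(y+m\pi)\le2\sup f+\frac1\pi\le\frac3\sigma .
$$
Integrating over $|y|\le\pi x$ gives $\Pr(|\nu|\le x)\le6\pi x/\sigma\le20x/\sigma$. ∎

### 5.2 A screening test

Split a block of length $b$ into $q\le b$ nonempty *cells*, each of size at most $2b/q$.

**Lemma 7.** Let $N\ge2$ be an integer and let $\kappa\ge1$. There is a one-round test that uses, for each cell, one sign from each of $2N$ users. It keeps or discards the block, with the following guarantees.

- A block with mean zero is kept with probability at most $e^{-\kappa}$.
- A block with mean $\theta$ satisfies
$$
\|\theta\|^2\Pr(\text{discard})\lesssim\frac{b}{N\beta^2}\Big(\sqrt{\frac\kappa q}+\frac\kappa q\Big).
$$

Different cells may use the same users.

*Proof.* We run two independent trials and keep the block if either trial accepts.

In one trial, draw a public vector $\xi$ for each cell $i$, independently, as in Lemma 6. Let $\nu_i$ and $\sigma_i$ be the corresponding quantities, and write $\nu=(\nu_1,\dots,\nu_q)$. Each of $N$ users generates a sign with conditional mean $\sin\langle\xi,X\rangle$, where $X$ is her sample restricted to the cell.

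The cells are disjoint. So, given the public vectors, all transmitted signs are independent, and those for cell $i$ have mean $\beta\nu_i$. Let $S_i$ be their sum. The trial accepts if
$$
W:=\sum_{i=1}^q\Big(\frac{S_i^2}{N}-1\Big)>\eta:=C_1(\sqrt{q\kappa}+\kappa).
$$

*Zero mean.* All signs are fair. By (F4), the summands of $W$ are independent, centered and uniformly subexponential. Bernstein's inequality gives $\Pr(W>\eta)\le e^{-\kappa}/2$ for a suitable absolute constant $C_1\ge1$.

*Nonzero mean.* First condition on the public vectors. Write the signs for cell $i$ as $\beta\nu_i+e_t$, where the $e_t$ are independent, centered and of variance at most $1$. Then
$$
S_i^2-N=N(N-1)\beta^2\nu_i^2+2(N-1)\beta\nu_i\sum_te_t+2\sum_{t<t'}e_te_{t'} .
$$
Thus $W$ has mean $\Delta=(N-1)\beta^2\|\nu\|^2$ and variance at most $4\Delta+2q$.

Note that $\eta\ge\sqrt q\ge1$. If $\Delta\ge2\eta$, Chebyshev's inequality bounds the rejection probability by $(16\Delta+8q)/\Delta^2\le20\eta/\Delta$. If $\Delta<2\eta$, the last bound is trivial. So the conditional rejection probability is at most
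$$
\min\{1,\,x_0^2/\|\nu\|^2\},\qquad x_0^2=\frac{40\eta}{N\beta^2}. \tag{9}
$$

Now average over the public vectors. Put $\Sigma^2=\sum_i\sigma_i^2\ge q\|\theta\|^2/(2b)$, and fix $x>0$. Call cell $i$ *small* if $|\nu_i|\le\sqrt2\,x\sigma_i/\Sigma$. By Lemma 6, a cell with $\sigma_i>0$ is small with probability at most $20\sqrt2\,x/\Sigma$.

If $\|\nu\|\le x$, the small cells carry at least half of the total weight $\sum_i\sigma_i^2$. Markov's inequality therefore gives
$$
\Pr(\|\nu\|\le x)\le\frac{40\sqrt2\,x}{\Sigma}\le\frac{80x\sqrt{b/q}}{\|\theta\|}.
$$
By (9), one trial rejects with probability at most
$$
\int_0^1\Pr\big(\|\nu\|\le x_0/\sqrt u\big)\,du\le\frac{160\,x_0\sqrt{b/q}}{\|\theta\|}.
$$
The block is discarded only if both trials reject. Squaring this bound proves the lemma. ∎

### 5.3 The protocol

Partition the coordinates into $G=\lceil d/b\rceil\le2d/b$ consecutive blocks of length $b$, padding the last with fair coins. At most $2k$ blocks have nonzero mean. For a large absolute constant $C_2\ge1$, put
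$$
A=\frac{C_2\,s}{\beta^2\varepsilon^2}\ge1 .
$$

Let $p$ be the smaller of $r-1$ and the least $i\ge0$ with $\lg^{(i)}h\le e$. For $1\le j\le p+1$, set $y_j=\lg^{(p+1-j)}h$. Then
$$
1\le y_1\le e\lambda_r,\qquad y_{j+1}=e^{y_j}\ge2y_j,\qquad y_j\ge2^{j-1},\qquad y_{p+1}=h. \tag{10}
$$

**Screening rounds $j=1,\dots,p$.** Using fresh users, apply Lemma 7 to every surviving block with the parameters
$$
\kappa_j=8y_j,\qquad w_j=\lceil16^j\kappa_j\rceil,\qquad q_j=\min(b,w_j),\qquad N_j=1+\Big\lceil\frac{2^{-j}Aw_j}{q_j}\Big\rceil .
$$

**Final round.** For each coordinate of each surviving block, $N=\lceil Ah/b\rceil$ fresh users report that coordinate. For each such block, let $\bar\theta$ be the vector of average reports divided by $\beta$. Output $\bar\theta$ on the block if $\|\bar\theta\|^2>8h/(N\beta^2)$. Output zero everywhere else.

**Caps.** Put $G_1=G$ and $G_j=2k+20G/y_j^7$ for $j\ge2$. If more than $G_j$ blocks enter round $j$, abort and output zero. This lets us fix the number of users in each round in advance.

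### 5.4 Accuracy

We analyze the protocol without caps. It agrees with the capped protocol unless a cap is exceeded.

The expected number of zero blocks surviving round $j$ is at most $Ge^{-\kappa_j}=G/y_{j+1}^8$. By Markov's inequality and (10), some cap is exceeded with probability at most $\sum_{j=1}^p1/(20y_{j+1})\le1/20$.

The squared error has three sources.

*Discarded blocks.* Since $w_j\ge q_j$ and $\kappa_j\le16^{-j}w_j$,
$$
\sqrt{\kappa_j/q_j}+\kappa_j/q_j\le2\cdot4^{-j}w_j/q_j .
$$
By Lemma 7, discarding a given nonzero block in round $j$ contributes $O(2^{-j}b/(A\beta^2))$ to the expected squared error. The total over rounds and blocks is $O(s/(A\beta^2))$.

*Surviving nonzero blocks.* Here $\mathbb E\|\bar\theta-\theta\|^2\le b/(N\beta^2)$. Thresholding moves $\bar\theta$ by squared distance at most $8h/(N\beta^2)$. These blocks therefore contribute $O(kh/(N\beta^2))$.

*Surviving zero blocks.* Put $\chi=N\beta^2\|\bar\theta\|^2$. By (F4), $\mathbb Ee^{\chi/4}\le2^{b/2}$. Using $\chi\le8e^{\chi/8}$,
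$$
\mathbb E[\chi\,1_{\chi>8h}]\le8e^{-h}\,\mathbb Ee^{\chi/4}\le8s/d .
$$
There are at most $2d/b$ such blocks, so they contribute at most $16k/(N\beta^2)$.

Since $N\ge Ah/b$, the total expected squared error is $O(s/(A\beta^2))=O(\varepsilon^2/C_2)$. Choose $C_2$ so that it is at most $\varepsilon^2/20$. By Markov's inequality, the capped protocol fails with probability at most $1/20+1/20=1/10$.

### 5.5 The number of users

By (10), we have $w_1\lesssim\lambda_r$ and $w_j\lesssim y_j^5$. The $y_j$ grow at least geometrically, and $y_p^5\lesssim e^{y_p}=h$ when $p\ge1$. Hence
$$
\sum_{j\le p}w_j\lesssim h,\qquad
\sum_{j\le p}G_jw_j+hG_{p+1}\lesssim G\lambda_r+kh. \tag{11}
$$
In the second sum, the first round contributes $O(G\lambda_r)$; this includes the case $p=0$, where $h=y_1$. In later rounds, the terms $2k$ in the caps contribute $O(kh)$, and the remaining terms contribute $O(G\sum_jy_j^{-2})=O(G)$.

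Screening round $j$ involves at most $G_jq_j$ cells. Divide them into batches of at most $\ell$, and give each batch $2N_j$ users. This takes at most $2N_j+2G_jN_jq_j/\ell$ users. Moreover,
$$
N_j\le2+2^{-j}A(1+w_j/b),\qquad N_jq_j\le3Aw_j .
$$
In the same way, the final round takes $O(Ah/b+AhG_{p+1}/\ell)$ users.

By (11) and $h\ge b$, the total number of users is
$$
n\lesssim p+\frac{Ah}{b}+\frac A\ell\,(G\lambda_r+kh).
$$
Since $kh\le s+d/b$, this gives $n\lesssim p+R_r/\beta^2$.

We always have $p\le\min(r,\log^*h)\le h$. If $\varepsilon\le\sqrt k/8$, then $h\le kh/\varepsilon^2$, so the term $p$ is absorbed. This proves the communication bound.

For privacy with $\rho\ge1$, we have $\beta\asymp1$ and $\ell\asymp\rho$. For $\rho<1$, we have $\ell=1$ and $\beta\asymp\rho$. In that case $h\le d$ gives $R_r/\beta^2\lesssim(kd\lambda_r+s^2)/(\rho^2\varepsilon^2)$. This completes the proof of Theorem 1. ∎

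## 6. Sensing and hypothesis selection

**Proof of Theorem 2.**

*Lower bound.* Suppose at most $n$ measurements are made. Use the two experiments of Proposition 5, with $H_j$ now denoting the observations up to round $j$. Put
$$
\delta_t=\langle a_t,\mu^1-\mu^0\rangle .
$$
Let $g_{t,j}=1$ until measurement $t$ is made, and from that round on let
$$
g_{t,j}=\exp\big(\delta_t(Y_t-\langle a_t,\mu^0\rangle)-\delta_t^2/2\big).
$$
The noises within a round are independent, so Lemma 4 applies.

Under $\mathbb Q$, the pair $(J,Z)$ is independent of the measurements given $\mu^0$. Writing $a_{t,J}$ for the restriction of $a_t$ to block $J$, we get
$$
K=\tfrac12\,\mathbb E_{\mathbb Q}\sum_t\delta_t^2
=\tfrac{\gamma^2}{2}\,\mathbb E_{\mathbb Q}\sum_t\|a_{t,J}\|^2\le\frac{\gamma^2n}{G}.
$$
This replaces (8). The rest of that proof is unchanged and gives $n\gtrsim kd\lambda_r/\varepsilon^2$. Applying this bound to $\mathcal S(s,s,1)$ gives $n\gtrsim s^2/\varepsilon^2$.

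*Upper bound.* Use the protocol of Section 5.3 with $\beta=1$ and the following test.

In each of two trials, draw $\xi$ uniformly from $[-b^{-1/2},b^{-1/2}]^b$, so that $\|\xi\|\le1$. Measure the block $N$ times with $\xi$. The sum of the observations, divided by $\sqrt N$, equals $\sqrt N\langle\xi,\theta\rangle$ plus a standard Gaussian. Keep the block if this statistic exceeds $\sqrt{2(\kappa+2)}$ in absolute value in either trial.

A zero block is kept with probability at most $4e^{-\kappa-2}\le e^{-\kappa}$. For $\theta\ne0$, fact (F2) bounds the density of the statistic by $\sqrt{b/N}/\|\theta\|$. Hence
$$
\|\theta\|^2\Pr(\text{discard})\le24\kappa b/N .
$$

In round $j$, take $\kappa=\kappa_j$ and $N=\lceil Aw_j\rceil$. In the final round, measure each surviving coordinate $\lceil Ah/b\rceil$ times. The analysis of Section 5.4 then applies, using the Gaussian case of (F4). By (11), the number of measurements is
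$$
O\big(A(G\lambda_r+kh)\big)=O\big((kd\lambda_r+s^2)/\varepsilon^2\big).\qquad∎
$$

**Proof of Corollary 3.** Take $d=N/2$, $k=b=1$ and $\varepsilon=\alpha$ in Proposition 5, so that $\gamma=4\alpha$. That proof uses accuracy only on the $N$ possible values of $\mu^1$, namely $\pm\gamma$ times a standard basis vector.

Take the corresponding product distributions as the hypotheses. Their pairwise total variation distances are at least $\gamma/2>\alpha$. When the data come from one of them, $\mathrm{OPT}=0$, so a selector must identify it with probability $9/10$. Proposition 5 and (1) now give the bound. ∎
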